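\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}

\title{On collapsing families of unit vectors in normed spaces
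\footnote{Mathematics Subject Classification: (Primary) 52A21, 46B20, (Secondary) 05E30, 15A03, 52C17.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A family of unit vectors in a normed space is $k$-collapsing if the sum of any $k$ of them has norm at most $1$. Such families arise in the study of shortest networks. In 1991, F\"uredi, Lagarias and Morgan considered the largest size of a $2$-collapsing family, taken over all $d$-dimensional normed spaces. We solve their problem in dimensions $15$, $21$, $22$ and $23$, where the answers are $36$, $126$, $176$ and $275$. For large $d$, we lower the best upper bound from $2^{d+1}$ to $1.14^d$ and raise the lower bound from $1.02^d$ to $1.023^d$. We also determine the largest size of a $k$-collapsing family for infinitely many new pairs $(k,d)$. The proofs rely on matrices of supporting functionals, Chebyshev polynomials, a projection argument that carries the relative bound for equiangular lines over to arbitrary norms, strongly regular graphs and Steiner systems.
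\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\E^d$ stand for $\R^d$ with the standard inner product $\ip{\cdot}{\cdot}$, the Euclidean norm $\norm{\cdot}$ and the origin $\oo$. A {\it convex body} is a compact convex set with interior points, and it is {\it $\oo$-symmetric} if it coincides with its reflection in $\oo$. The $\oo$-symmetric convex bodies $\K\subseteq\E^d$ are precisely the unit balls of the norms on $\R^d$, and we write $\norm{\cdot}_{\K}$ for the norm belonging to $\K$. For each $\x$ with $\norm{\x}_{\K}=1$, a hyperplane supporting $\K$ at $\x$ provides a vector $\f$ such that $\ip{\f}{\x}=1$ and $|\ip{\f}{\y}|\le\norm{\y}_{\K}$ for all $\y$. We call $\f$ a {\it supporting functional} at $\x$.

Let $n\ge k\ge 2$. Vectors $\x_1,\ldots,\x_n$ with $\norm{\x_i}_{\K}=1$ form a {\it $k$-collapsing family} if
\[
\Big\lVert\sum_{i\in I}\x_i\Big\rVert_{\K}\le 1\qquad\text{for every $k$-element set } I\subseteq\{1,\ldots,n\}.
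\]
The {\it collapsing number} $C(k,d)$ is the largest size of such a family, where $\K$ ranges over all $\oo$-symmetric convex bodies in $\E^d$. Conditions of this kind come from the description, due to Lawlor and Morgan \cite{LaMo}, of the nodes of shortest networks in smooth normed spaces. F\"uredi, Lagarias and Morgan \cite{FuLaMo} studied the case $k=2$ of the following problem, and Swanepoel \cite{Sw16} took up the general case.

\begin{problem}\label{problem}
Determine $C(k,d)$. In particular, how many unit vectors of a $d$-dimensional normed space can have all their pairwise sums in the unit ball?
\end{problem}

In Euclidean space a $2$-collapsing family has at most three members. For other norms the situation is very different. It was shown in \cite{FuLaMo} that $1.02^d\le C(2,d)\le 3^d-1$ for large $d$, and in 1996 Swanepoel \cite{Sw96} used a volume argument to obtain
\begin{equation}\label{eq:volume}
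C(2,d)<2^{d+1}.
\end{equation}
In \cite{Sw16}, he combined volume estimates with graph colorings and lower bounds for the rank of a matrix. This gave bounds on $C(k,d)$ in several ranges of the parameters, as well as the equality $C(k,d)=\max\{k+1,2d\}$ in a number of cases. As far as we know, \eqref{eq:volume} has remained the best upper bound for $k=2$ and large $d$, and no value of $C(k,d)$ exceeding $\max\{k+1,2d\}$ has been determined.

We prove the following.

\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
\item[(A)] $1.023^d\le C(2,d)\le 1.14^d$, for all sufficiently large $d$.
\item[(B)] $C(2,15)=36$, $C(2,21)=126$, $C(2,22)=176$ and $C(2,23)=275$.
\item[(C)] If $k\ge 2$ and $\frac34(2k+1)^2\le d<(2k+1)^2$, then
\[
C(k,d)\le\frac{4k(k+1)d}{(2k+1)^2-d},
\]
and equality holds for infinitely many such pairs $(k,d)$.
\end{itemize}
\end{theorem}

Part (A) is proved in section \ref{sec:high}, together with an upper bound for every fixed $k$, and parts (B) and (C) are proved in section \ref{sec:exact}. Parts (B) and (C) settle Problem \ref{problem} for the parameters at which they give equality. The general problem remains open. In particular, part (A) narrows the range for the exponential growth rate of $C(2,d)$ but does not determine it.

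Throughout, we put $s=2k+1$. The standard basis of $\E^n$ is $\e_1,\ldots,\e_n$, and $\one$ is the vector with all coordinates equal to $1$. The $i$th row of a matrix $A=[a_{ij}]$, viewed as a vector, is written $\aaa_i$.

\section{Collapsing numbers in high dimensions}\label{sec:high}
Our first step is to remove the norm from the problem. The reformulation in Lemma \ref{matrix} and the vertex analysis in Lemma \ref{rows} follow Swanepoel \cite{Sw16}. We include the short proofs.

\begin{definition}
A real $n\times n$ matrix, $n\ge k$, is called {\em $k$-collapsing} if its diagonal entries equal $1$, all its entries lie in $[-1,1]$, and any $k$ entries from the same row have their sum in $[-1,1]$.
\end{definition}

\begin{lemma}\label{matrix}
$C(k,d)$ is the largest order of a $k$-collapsing matrix of rank at most $d$.
\end{lemma}

\begin{proof}
Given a $k$-collapsing family $\x_1,\ldots,\x_n$ in $(\R^d,\norm{\cdot}_{\K})$, choose a supporting functional $\f_i$ at each $\x_i$. Then $[\ip{\f_i}{\x_j}]$ is a $k$-collapsing matrix of rank at most $d$. Conversely, the columns of a $k$-collapsing matrix are unit vectors of the maximum norm on $\R^n$, and they form a $k$-collapsing family. If their span has dimension at most $d$, then it embeds isometrically in a $d$-dimensional normed space.
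\end{proof}

\begin{remark}\label{simple}
A matrix of order at least $k$ with unit diagonal and all other entries in $[-1/k,0]$ is $k$-collapsing. Also, a principal submatrix of order at least $k$ of a $k$-collapsing matrix is $k$-collapsing.
\end{remark}

In general, some off-diagonal entries may fall outside $[-1/k,0]$. To keep track of them, let $\Delta$ be the set of all $(\alpha_1,\ldots,\alpha_{n-1})\in\R^{n-1}$ with
\begin{equation}\label{eq:delta}
\alpha_1\ge\cdots\ge\alpha_{n-1},\qquad \alpha_1+\cdots+\alpha_{k-1}\le 0,\qquad \alpha_{n-k}+\cdots+\alpha_{n-1}\ge-1.
\end{equation}
The off-diagonal entries of any row of a $k$-collapsing matrix of order $n>k$, listed in decreasing order, form a point of $\Delta$. The second condition comes from the sums that include the diagonal entry, and the third from those that do not.

\begin{lemma}\label{rows}
Let $n\ge 2k$. Then every point of $\Delta$ has at most $2k-3$ coordinates outside $[-1/k,0]$. Moreover, $\Delta$ is a polytope, and each of its vertices is of one of the following types.
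\begin{itemize}
\item[(a)] Every coordinate is $0$ or $-1/k$.
\item[(b)] For some $1\le m\le k-1$, the last $m$ coordinates are $-1/m$ and the others are $0$.
\item[(c)] For some $1\le m\le k-2$, the first $m$ coordinates are $\frac{k-1-m}{km}$ and the others are $-1/k$.
\end{itemize}
\end{lemma}

\begin{proof}
From \eqref{eq:delta} and $n-k\ge k-1$ we get $-1/k\le\alpha_{n-k}\le\alpha_{k-1}\le 0$. So only the first $k-2$ and the last $k-1$ coordinates can lie outside $[-1/k,0]$. Substituting these bounds in \eqref{eq:delta} gives $\alpha_1\le(k-2)/k$ and $\alpha_{n-1}\ge-1$, so $\Delta$ is bounded.

There are $n$ inequalities in \eqref{eq:delta}, and hence at most one of them is strict at a vertex. If all coordinates of the vertex are equal, then their common value is $0$ or $-1/k$. Otherwise, both sum conditions hold with equality, the first $m$ coordinates have a common value $p$, and the remaining $\ell=n-1-m$ have a common value $q$. If $m\ge k-1$, then $p=0$ and $q=-1/\min\{\ell,k\}$, which gives type (a) or (b). If $m\le k-2$, then $\ell\ge k$. Thus $q=-1/k$ and $mp+(k-1-m)q=0$, which gives type (c).
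\end{proof}

Alon \cite{Al} bounds the rank of a perturbed identity matrix by taking powers of its entries, and this method was applied to collapsing families in \cite{Sw16}. We use Chebyshev polynomials in place of powers, as Barvinok \cite{Ba} did in approximating convex bodies by polytopes. Recall that the Chebyshev polynomial $T_p$ has degree $p$ and satisfies $|T_p|\le 1$ on $[-1,1]$ and $T_p(s)\ge\frac12(s+\sqrt{s^2-1})^p$.

\begin{lemma}\label{chebyshev}
Let $A$ be an $n\times n$ matrix of rank at most $d$, with unit diagonal and all other entries in $[-1/k,0]$. Let $p$ be a positive integer, $\tau=T_p(s)$ and $r=\binom{d+p}{p}$. If $\tau^2>r$, then
\[
n\le\frac{r(\tau^2-1)}{\tau^2-r}.
\]
\end{lemma}

\begin{proof}
Write $a_{ij}=\ip{\f_i}{\x_j}$ with $\f_i,\x_j\in\E^d$, and let $M=[m_{ij}]$, where $m_{ij}=T_p(1+2ka_{ij})$. Each row of $M$ lists the values at $\x_1,\ldots,\x_n$ of a polynomial of degree at most $p$ in $d$ variables. Hence $\rank M\le r$. Furthermore, $m_{ii}=\tau$, and $|m_{ij}|\le 1$ for $i\ne j$.

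Let $P$ be the matrix of the orthogonal projection onto the column space of $M$. The squares of the entries of $P$ add up to $\rank M$. Since $\tr M=\tr(PM)$, the Cauchy--Schwarz inequality gives
\[
n^2\tau^2=(\tr M)^2\le r\sum_{i,j}m_{ij}^2\le rn(\tau^2+n-1).
\]
Solving for $n$ proves the lemma.
\end{proof}

\begin{theorem}\label{upper}
Let $k\ge 2$, and put
\[
\omega=\big(s+\sqrt{s^2-1}\big)^2,\qquad h=\lfloor\omega/e\rfloor-1,\qquad \gamma_k=\Big(1+\frac1h\Big)(h+1)^{1/h}.
\]
Then $C(k,d)\le 3(4k-5)(h+1)^3\gamma_k^d$, for every $d\ge 1$.
\end{theorem}

\begin{proof}
Let $A$ be a $k$-collapsing matrix of order $n$ and rank at most $d$. We may assume that $n\ge 2k$. Join two distinct indices $i$ and $j$ by an edge if $a_{ij}$ or $a_{ji}$ lies outside $[-1/k,0]$. By Lemma \ref{rows}, this graph has average degree at most $4k-6$. By Tur\'an's theorem, it has an independent set of size $n'\ge n/(4k-5)$.

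We apply Lemma \ref{chebyshev} to the corresponding principal submatrix, with $p=\lceil d/h\rceil+2$. The binomial theorem gives $rh^d\le(h+1)^{d+p}$, and so
\[
r\le\Big(1+\frac1h\Big)^d(h+1)^p\le e^{d/h}(h+1)^p.
\]
On the other hand, $\omega\ge e(h+1)$, and therefore
\[
\tau^2\ge\frac14\,\omega^p\ge\frac14\,e^p(h+1)^p\ge\frac{e^2}{4}\,r>\frac32\,r.
\]
It follows that $n'\le 3r$. Finally, $p\le d/h+3$ shows that $r\le(h+1)^3\gamma_k^d$.
\end{proof}

For $k=2$, we have $\omega=49+20\sqrt6$, $h=35$ and $\gamma_2=1.1394\ldots$, which gives the upper bound in part (A) of Theorem \ref{main}. Similarly, $\gamma_3<1.078$ and $\gamma_4<1.051$, while $\ln\gamma_k=(1+o(1))\frac{e\ln k}{8k^2}$ as $k\to\infty$. For the lower bound, we use the standard greedy construction of constant weight codes.

\begin{theorem}\label{lower}
$C(2,d)\ge 1.023^d$, for all sufficiently large $d$.
\end{theorem}

\begin{proof}
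Let $m=\lfloor d/27\rfloor$ and consider the $3m$-element subsets of a set with $27m$ elements. A given one meets exactly $\binom{3m}{i}\binom{24m}{3m-i}$ of them in $i$ elements. This quantity decreases for $i\ge m$, since the ratio of consecutive terms is $\frac{(3m-i)^2}{(i+1)(21m+i+1)}<1$. Choosing greedily, we find sets $S_1,\ldots,S_n$, any two of which share fewer than $m$ elements, where by Stirling's formula
\[
n\ge\frac{\binom{27m}{3m}}{(2m+1)\binom{3m}{m}\binom{24m}{2m}}=\left(\frac{16\cdot 27^{25}\cdot 22^{22}}{24^{48}}+o(1)\right)^m.
\]
The constant in the last expression exceeds $1.86$, whereas $1.023^{27}<1.85$.

Let $\y_i\in\E^{27m}$ be the characteristic vector of $S_i$. The matrix with entries
\[
a_{ij}=\frac{1}{2m}\ip{\y_i-\tfrac13\one}{\y_j}=\frac{|S_i\cap S_j|-m}{2m}
\]
has rank at most $d$, unit diagonal and all other entries in $[-1/2,0]$. The result follows from Remark \ref{simple} and Lemma \ref{matrix}.
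\end{proof}

This completes the proof of Theorem \ref{main} (A).

\section{Exact collapsing numbers}\label{sec:exact}
The classical relative bound (see \cite{LeSe}) says that, for $d<s^2$, there are at most
\begin{equation}\label{eq:N}
N=\frac{d(s^2-1)}{s^2-d}
\end{equation}
lines through the origin of $\E^d$ with all pairwise angles equal to $\arccos(1/s)$. We show that, in a suitable range of dimensions, the same number bounds the size of a $k$-collapsing family in any normed space. Unlike the Gram matrix of a system of lines, a $k$-collapsing matrix need not be symmetric, and its rows may have a few large off-diagonal entries. We handle both difficulties by estimating each row separately.

\subsection{A relative bound for collapsing families}\label{sec:relative}
\begin{definition}
A pair $(k,d)$ with $k\ge 2$ is called {\em admissible} if $\frac34s^2\le d<s^2$, or if $k=2$ and $15\le d\le 24$.
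\end{definition}

For an admissible pair, let $N$ be given by \eqref{eq:N}, and put
\[
t=\frac{s^2-d}{s(s^2-1)},\qquad c=4kt\big(1-(k+1)t\big).
\]
Using $4k(k+1)=s^2-1$, we obtain
\begin{equation}\label{eq:identities}
Nt=\frac ds,\qquad (s^2-1)t=s-\frac ds,\qquad c=t\Big(s+\frac ds-2\Big).
\end{equation}
In particular, $t$, $c$ and $1-(k+1)t$ are positive. Note also that $N\ge d\ge 2k$ and $d/s\ge 3$.

\begin{lemma}\label{angle}
Let $(k,d)$ be admissible and let $A$ be a $k$-collapsing matrix of order $n$, where $N\le n\le N+1$. Then, for every $i$,
\begin{equation}\label{eq:angle}
\ip{\aaa_i}{\e_i-t\one}\ge\sqrt c\,\norm{\aaa_i}.
\end{equation}
If $c<1/2$ and equality holds in \eqref{eq:angle}, then all off-diagonal entries of $\aaa_i$ are $0$ or $-1/k$, and $\norm{\aaa_i}^2=\frac{1-(k+1)t}{kt}$.
\end{lemma}

\begin{proof}
We first check that $c\le 1/2$. If $k=2$, then $c=(25-d)(15+d)/600$, which is at most $1/2$ for $d\ge 15$. If $k\ge 3$, put $x=d/s^2$, so that $3/4\le x<1$. Then
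\begin{equation}\label{eq:small}
t=\frac{(1-x)s}{s^2-1}<\frac{1-x}{2k},\qquad s+\frac ds-2=s(1+x)-2<2k(1+x).
\end{equation}
By \eqref{eq:identities}, this gives $c<1-x^2<1/2$.

After permuting coordinates, we may assume that $i=1$ and $\aaa_i=\aaa=(1,\alpha_1,\ldots,\alpha_{n-1})$ with $(\alpha_1,\ldots,\alpha_{n-1})\in\Delta$. The function
\[
g(\alpha_1,\ldots,\alpha_{n-1})=\sqrt c\,\norm{\aaa}-\ip{\aaa}{\e_1-t\one}
\]
is strictly convex, because the first coordinate of $\aaa$ is fixed at $1$. It therefore suffices to prove $g\le 0$ at the vertices of $\Delta$, and it will then follow that $g$ can vanish on $\Delta$ only at a vertex. We go through the types listed in Lemma \ref{rows}.

\vspace{2mm}

\noindent Type (a): Let $y=\norm{\aaa}^2$. The number of coordinates equal to $-1/k$ is $k^2(y-1)$, so $\ip{\aaa}{\one}=1-k(y-1)$. By the inequality between the arithmetic and geometric means,
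\[
\ip{\aaa}{\e_1-t\one}=\big(1-(k+1)t\big)+kty\ge\sqrt{cy},
\]
with equality only if $kty=1-(k+1)t$.

\vspace{2mm}

\noindent Type (b): Here $\ip{\aaa}{\one}=0$ and $\norm{\aaa}^2\le 2$. Thus $g\le\sqrt{2c}-1\le 0$, and $g<0$ if $c<1/2$.

\vspace{2mm}

\noindent Type (c): This type occurs only for $k\ge 3$. We have $\ip{\aaa}{\one}=2-n/k$ and
\[
\norm{\aaa}^2=1+\frac{(k-1-m)^2}{k^2m}+\frac{n-1-m}{k^2}\le 2+\frac{N}{k^2}.
\]
By \eqref{eq:identities} and \eqref{eq:small}, $cN<2ksx(1+x)$. Hence
\[
c\norm{\aaa}^2<2(1-x^2)+\frac{2sx(1+x)}{k}=2(1+x)^2+\frac{2x(1+x)}{k}.
\]
Since $nt\ge Nt=xs$, $x\ge 3/4$ and $t<1/(8k)$, we also have
\[
\ip{\aaa}{\e_1-t\one}=1-2t+\frac{nt}{k}\ge 1+2x+\frac xk-2t>1+2x+\frac1{2k}.
\]
Consequently,
\[
\ip{\aaa}{\e_1-t\one}^2-c\norm{\aaa}^2>(1+2x)^2+\frac{1+2x}{k}-2(1+x)^2-\frac{2x(1+x)}{k}=(2x^2-1)\Big(1-\frac1k\Big)>0,
\]
and so $g<0$.

\vspace{2mm}

This proves \eqref{eq:angle}. If $c<1/2$, then equality is possible only at a vertex of type (a), which gives the last assertion.
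\end{proof}

\begin{theorem}\label{relative}
If $(k,d)$ is admissible, then $C(k,d)\le N$. If, in addition, $c<1/2$ and $C(k,d)=N$, then there are $N$ distinct vectors of equal length in $\E^{d-1}$ whose pairwise inner products take at most two values.
\end{theorem}

\begin{proof}
Let $A$ be a $k$-collapsing matrix of rank at most $d$ and of order $n$, where $N\le n\le N+1$. We claim that $n=N$. The first assertion follows from this claim, since any $k$-collapsing matrix of order greater than $N$ has a $k$-collapsing principal submatrix of order $\lfloor N\rfloor+1$.

Let $W\subseteq\E^n$ be the row space of $A$ and let $P$ be the orthogonal projection onto $W$. As $\aaa_i\in W$, Lemma \ref{angle} yields
\begin{equation}\label{eq:chain}
\sqrt c\,\norm{\aaa_i}\le\ip{\aaa_i}{\e_i-t\one}=\ip{\aaa_i}{P(\e_i-t\one)}\le\norm{\aaa_i}\,\norm{P(\e_i-t\one)}.
\end{equation}
We divide by $\norm{\aaa_i}$, square and sum over $i$. Since $\norm{P\one}^2\le n$ and $nt\ge d/s>2$, we get
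\begin{equation}\label{eq:sum}
nc\le\sum_{i=1}^n\norm{P(\e_i-t\one)}^2=\dim W+t(nt-2)\norm{P\one}^2\le d+nt(nt-2).
\end{equation}
By \eqref{eq:identities}, the difference between the two ends of \eqref{eq:sum} is
\[
d+nt(nt-2)-nc=(nt-s)\Big(nt-\frac ds\Big).
\]
The first factor is negative, because $nt\le d/s+t<d/s+(s^2-1)t=s$. Hence $nt\le d/s=Nt$, which proves the claim.

Now suppose that $n=N$ and $c<1/2$. Then equality holds throughout \eqref{eq:sum}, and so also throughout \eqref{eq:chain} for every $i$. Therefore $\dim W=d$, $P\one=\one$ and
\[
P\e_i=t\one+\mu\aaa_i,\qquad\text{where }\mu=\frac{\sqrt c}{\norm{\aaa_i}}.
\]
By the equality case of Lemma \ref{angle}, the number $\mu>0$ does not depend on $i$, and the off-diagonal entries of $A$ are $0$ or $-1/k$. The vectors $\y_i=P\e_i-\frac1n\one$ lie in the $(d-1)$-dimensional space $W\cap\one^{\perp}$ and satisfy
\[
\ip{\y_i}{\y_j}=\ip{P\e_i}{\e_j}-\frac1n=t-\frac1n+\mu a_{ij}.
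\]
Thus they have equal length, they are distinct, and their pairwise inner products take at most two values.
\end{proof}

\subsection{Strongly regular graphs and $2$-collapsing families}\label{sec:srg}
Examples matching Theorem \ref{relative} come from graphs having an eigenvalue of large multiplicity.

\begin{lemma}\label{graph}
Suppose that the adjacency matrix $G$ of a graph on $n$ vertices has the eigenvalue $k$ with multiplicity $n-d>0$. Then $C(k,d)\ge n$.
\end{lemma}

\begin{proof}
The matrix $I-\frac1kG$ has rank $d$, and it is $k$-collapsing by Remark \ref{simple}. Now apply Lemma \ref{matrix}.
\end{proof}

Strongly regular graphs with the following parameters and spectra exist (see \cite{BrMa}). Multiplicities are written as exponents, and the last column gives the value of $d$ in Lemma \ref{graph} for $k=2$.

\begin{center}
\begin{tabular}{llll}
graph & parameters & spectrum & $d$\\ \hline
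$U_3(3)$ graph & $(36,14,4,6)$ & $14^1,\ 2^{21},\ (-4)^{14}$ & $15$\\
Goethals graph & $(126,50,13,24)$ & $50^1,\ 2^{105},\ (-13)^{20}$ & $21$\\
$M_{22}$ graph on $176$ vertices & $(176,70,18,34)$ & $70^1,\ 2^{154},\ (-18)^{21}$ & $22$\\
McLaughlin graph & $(275,112,30,56)$ & $112^1,\ 2^{252},\ (-28)^{22}$ & $23$
\end{tabular}
\end{center}

We can now prove part (B) of Theorem \ref{main}.

\begin{corollary}\label{values}
$C(2,15)=36$, $C(2,21)=126$, $C(2,22)=176$ and $C(2,23)=275$.
\end{corollary}

\begin{proof}
The lower bounds follow from Lemma \ref{graph} and the table. For $d=15,21,22,23$, Theorem \ref{relative} gives the upper bound $24d/(25-d)$, which equals $36$, $126$, $176$ and $276$, respectively.

It remains to exclude $C(2,23)=276$. In this case $c=19/150<1/2$, so Theorem \ref{relative} would provide $276$ distinct vectors of equal length in $\E^{22}$ with at most two pairwise inner products. Delsarte, Goethals and Seidel \cite{DeGoSe} proved that such a set in $\E^m$ has at most $m(m+3)/2$ elements. For $m=22$ this is $275$, a contradiction.
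\end{proof}

\subsection{Steiner systems and $k$-collapsing families}\label{sec:steiner}
A {\it Steiner system} $S(2,\ell,v)$ consists of $v$ points and a collection of $\ell$-element sets of points, called {\it blocks}, such that any two points lie in exactly one block. A {\it parallel class} is a set of blocks partitioning the points. The vectors used in the next proof form a Steiner equiangular tight frame \cite{GoSe,FiMiTr}. The use of a parallel class to place them on an affine hyperplane is taken from \cite{FiJa}.

\begin{theorem}\label{steiner}
Let $k\ge 2$, $\ell\ge 4$ and $v=(\ell-1)s+1$. Suppose that there exist a Hadamard matrix of order $s+1$ and a Steiner system $S(2,\ell,v)$ with a parallel class. Then
\[
C\Big(k,\frac{vs}{\ell}\Big)=v(s+1).
\]
\end{theorem}

\begin{proof}
Each point lies in $s$ blocks, so there are $d=vs/\ell$ blocks. Since $d/s^2=v/(\ell s)$ lies strictly between $3/4$ and $1$, the pair $(k,d)$ is admissible. By Theorem \ref{relative},
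\[
C(k,d)\le N=\frac{v(s^2-1)}{\ell s-v}=v(s+1).
\]

For the reverse inequality, change the signs of some columns of the Hadamard matrix so that its first row consists of ones, and then delete its last row. The columns become $s+1$ vectors in $\{-1,1\}^s$ with first coordinate $1$ and pairwise inner products $\pm1$. Index the coordinates of $\E^d$ by the blocks. For each point, list the $s$ blocks containing it, starting with the one in the parallel class. Copy each of the $s+1$ columns into these $s$ coordinates, and put zeros elsewhere.

This produces vectors $\y_1,\ldots,\y_N\in\E^d$ with $\norm{\y_i}^2=s$. As two points lie in exactly one common block, $\ip{\y_i}{\y_j}=\pm1$ for all $i\ne j$. If $\z$ is the characteristic vector of the parallel class, then $\ip{\z}{\y_j}=1$ for every $j$. Hence the matrix with entries
\[
a_{ij}=\frac{\ip{\y_i-\z}{\y_j}}{s-1}
\]
has rank at most $d$, unit diagonal and all other entries equal to $0$ or $-1/k$. By Remark \ref{simple} and Lemma \ref{matrix}, $C(k,d)\ge N$.
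\end{proof}

For example, the lines of the three-dimensional affine space over the field with five elements, together with a Hadamard matrix of order $32$, give $C(15,775)=4000$. The inequality in part (C) of Theorem \ref{main} is contained in Theorem \ref{relative}, and the following corollary supplies infinitely many cases of equality.

\begin{corollary}\label{infinite}
Let $k=16^j-1$, where $j$ is a sufficiently large integer. Then
\[
C\Big(k,\frac{(2k+1)(8k+5)}{5}\Big)=(2k+2)(8k+5).
\]
\end{corollary}

\begin{proof}
Here $s+1=2^{4j+1}$, so Sylvester's construction gives a Hadamard matrix of order $s+1$. Ray-Chaudhuri and Wilson \cite{RaWi} proved that, for fixed $\ell$ and all sufficiently large $v\equiv\ell\pmod{\ell(\ell-1)}$, there is a Steiner system $S(2,\ell,v)$ whose blocks can be partitioned into parallel classes. Since $5$ divides $k$, the number $v=4s+1=8k+5$ is congruent to $5$ modulo $20$. Thus Theorem \ref{steiner} applies with $\ell=5$.
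\end{proof}

\end{document}
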